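# One increment decides: statistical inference across time scales without rate conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval and Hoffmann studied the intensity of a compound Poisson process with jumps ±1, observed through $n$ increments of length $\Delta$. As $\Delta\to\infty$, they proved local asymptotic normality (LAN) and equivalence with a Gaussian variance experiment, provided $n^4\log n=o(\Delta)$. We remove this condition and show that the Le Cam distance, maximised over all $n$, has exact order $1/\Delta$. For an arbitrary jump law, we prove that convergence of the one-increment experiment to a nonsingular limit forces LAN at all scales and convergence uniformly in $n$. This covers every lattice or spread-out jump law with a Gaussian or stable scaling limit. We also prove that quadratic variation is inefficient at every intermediate scale.

## 1. Setting and previous results

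Let $\nu$ be a known probability measure on $\mathbb R^d\setminus\{0\}$. Let $X$ be the compound Poisson process with jump law $\nu$ and unit intensity, and let $N_t$ count its jumps. The law of $X_t$ is
$$P_t=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}\nu^{*k}.$$
At intensity $\theta$, the $n=\lfloor T/\Delta\rfloor$ increments observed on $[0,T]$ have law $P_{\theta\Delta}^{\otimes n}$.

Put $\mu=\sum_k2^{-k}\nu^{*k}$. Choose densities $g_k\ge0$ of $\nu^{*k}$ with $\sum_k2^{-k}g_k\equiv1$. Then $p_t=e^{-t}\sum_k t^kg_k/k!$ is everywhere positive and smooth in $t$. Dots denote parameter derivatives. Define
$$\ell_t=\dot p_t/p_t,\qquad \mathcal I(t)=\int\ell_t^2\,dP_t,\qquad J(t)=t^2\mathcal I(t).$$
Since $\ell_t(X_t)=E[N_t/t-1\mid X_t]$, the score has all moments and $J(t)\le t$. The Fisher information of the sample is
$$I=nJ(\theta\Delta)/\theta^2 .$$

Write $\|\cdot\|$ for the total variation ($L^1$) norm and $H(P,Q)=\|\sqrt p-\sqrt q\|_2$. We use the standard inequalities
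$$H^2(P,Q)\le\|P-Q\|,\qquad \|P^{\otimes n}-Q^{\otimes n}\|\le\min\{n\|P-Q\|,\ 2\sqrt n\,H(P,Q)\}.\tag{1}$$

Fix $\Theta=[a,b]$ with $0<a<b$. For experiments $\mathcal R=(R_\theta)$ and $\mathcal Q=(Q_\theta)$ on standard Borel spaces, the deficiency is
$$\delta(\mathcal R,\mathcal Q)=\inf_K\sup_{\theta\in\Theta}\|KR_\theta-Q_\theta\|,$$
where $K$ ranges over Markov kernels. The Le Cam distance $D$ is the larger of the two deficiencies. Put $\mathcal E_\Delta=(P_{\theta\Delta})_{\theta\in\Theta}$ and $\mathcal G=(N(0,\theta))_{\theta\in\Theta}$. A superscript $n$ denotes $n$ independent observations.

When $d=1$, write $m_j=\int x^j\,d\nu$. For laws with $m_1=0$ and $m_2=1$, put
$$\varepsilon_\Delta=|m_3|\Delta^{-1/2}+\Delta^{-1}.$$
Positive constants $c,C$ may depend on $\nu$ and $\Theta$, but never on $n$ or $\Delta$.

**Previous results.**

- Duval and Hoffmann [DH] treat $\nu=\frac12(\delta_1+\delta_{-1})$. They prove LAN when $\Delta$ has a finite limit. For $\Delta\to\infty$ they prove LAN and $D(\mathcal E^n_\Delta,\mathcal G^n)\to0$ when $n^4\log n=o(\Delta)$. They prove inefficiency of quadratic variation for $\theta\Delta\le1/4$. They expect both restrictions to be unnecessary, and they leave general lattice laws open.
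- Duval [D] studies centred compound Poisson processes with unknown jump law. She proves impossibility results and identifies regimes in which the increments cannot be distinguished from Gaussian variables.
- Carpentier, Duval and Mariucci [CDM] bound the total variation distance between $n$ Lévy increments and a Gaussian sample. In our notation their bound is $C(\sqrt n\,\varepsilon_\Delta+1/n)$. It holds for bounded jumps, under assumptions that exclude lattice laws. They also prove corresponding lower bounds.

Direct approximation of the sample thus reaches $n=o(\Delta)$ for skewed jumps and $n=o(\Delta^2)$ for symmetric jumps. The obstruction is real. For example, the uniformly jittered increments used in [DH] have variance $\theta\Delta+1/12$. Their empirical second moment separates them from an $N(0,\theta\Delta)$ sample once $n/\Delta^2\to\infty$. The results below need no relation between $n$ and $\Delta$.

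## 2. New results

**Theorem 1 (LAN at all scales).** Let $\nu$ be arbitrary.

(a) We have $\min(t,1)/7\le J(t)\le t$, and $J(t)/t\to1$ as $t\to0$.

(b) The function $J$ is bounded if and only if, for some integer $k\ge1$,
$$\limsup_{t\to\infty}\|P_{kt}-P_{(k+1)t}\|<2.\tag{A}$$

(c) Suppose $\sup_tJ(t/2)/J(t)<\infty$. By (a) and (b), this holds under (A). Let $n,\Delta,\theta,v$ vary along any sequence with $v$ bounded and $n_*:=n\min(\theta\Delta,1)\to\infty$. Then, under $P_{\theta\Delta}^{\otimes n}$,
$$\log\frac{dP^{\otimes n}_{(\theta+vI^{-1/2})\Delta}}{dP^{\otimes n}_{\theta\Delta}}=v\xi-\frac{v^2}2+O_P(n_*^{-1/2}),\qquad \xi\Rightarrow N(0,1).$$

**Theorem 2 (one increment decides).** Let $\nu$ be arbitrary. Let $\mathcal F=(Q_\theta)_{\theta\in\Theta}$ be any experiment in which no two laws are mutually singular. Suppose $D(\mathcal E_\Delta,\mathcal F)\to0$ as $\Delta\to\infty$. Then (A) holds, and
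$$\sup_{n\ge1}D(\mathcal E^n_\Delta,\mathcal F^n)\le C\,D(\mathcal E_\Delta,\mathcal F)^{1/4}\qquad(\Delta\ge1).$$
Moreover, the Fisher information converges to that of $\mathcal F$: for each $\theta\in\Theta$,
$$\lim_{t\to\infty}J(t)=4\theta^2\lim_{\eta\to\theta}\frac{H^2(Q_\theta,Q_\eta)}{(\theta-\eta)^2}.\tag{2}$$

Call a law $\nu$ on $\mathbb R$ *lattice* if it is supported by some $\gamma\mathbb Z$. Call it *spread out* if some convolution power has a nonzero absolutely continuous part.

**Corollary 3.** Let $\nu$ be lattice or spread out. Suppose that, for some $\sigma_t>0$, $X_t/\sigma_t$ converges in law as $t\to\infty$ to a nondegenerate $S$, which is then strictly $\alpha$-stable for some $\alpha\in(0,2]$. Then Theorems 1(c) and 2 apply, with $Q_\theta$ the law of $\theta^{1/\alpha}S$.

In particular, if $\nu$ has mean zero and finite variance, then
$$\lim_{\Delta\to\infty}\ \sup_{n\ge1}D(\mathcal E^n_\Delta,\mathcal G^n)=0,$$
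and LAN holds with $I\sim n/(2\theta^2)$ whenever $n\to\infty$ and $\Delta\to\infty$.

**Theorem 4 (exact order).** Let $\nu$ be lattice or have a bounded density. Suppose $m_1=0$, $m_2=1$ and $\int e^{c|x|}d\nu<\infty$ for some $c>0$. Then, for all large $\Delta$,
$$c\,\varepsilon_\Delta\le\sup_{n\ge1}D(\mathcal E^n_\Delta,\mathcal G^n)\le C\varepsilon_\Delta .$$
If $m_3=0$, the lower bound also holds for $\liminf_{n\to\infty}$, and
$$J(t)=\frac t{2t+m_4}+O(t^{-2})\qquad(t\to\infty).\tag{3}$$

Thus the factor $\sqrt n$ in the total variation bound disappears for the Le Cam distance. In the model of [DH] the exact order is $1/\Delta$.

**Theorem 5 (quadratic variation).** Let $d=1$, $m_1=0$, $m_2=1$ and $m_4<\infty$. Consider the estimator $(n\Delta)^{-1}$ times the sum of squared increments. Let $\mathcal M(t)$, with $t=\theta\Delta$, be the ratio of its variance to $1/I$. Then $\mathcal M(t)>1$ for every $t>0$. For jumps $\pm1$,
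$$\mathcal M(t)\ge1+\frac{3t}{3+9t+14t^2+4t^3},$$
and $\mathcal M(t)-1$ has exact order $t^{-2}$ as $t\to\infty$.

**Remarks.**

1. Corollary 3 needs some hypothesis beyond weak convergence. If $\nu$ is uniform on $\{\pm1,\pm\sqrt2\}$, then $X_t$ determines two independent $\pm1$ walks, so $J(t)\to1$ rather than $1/2$.
2. If $m_1\ne0$ and $m_2<\infty$, Cauchy–Schwarz gives $J(t)\ge tm_1^2/m_2$, so Theorem 1(c) applies. Hence LAN holds at all scales for every lattice or spread-out law with finite variance.
3. We do not claim that the exponent $1/4$ in Theorem 2 is optimal.

**Credit for the tools.** We use the Beurling–Kato criterion for analytic semigroups [B, K, F], Glaeser's inequality [G], an integration by parts in the style of Lions and Villani [LV], and Nussbaum's sample splitting [N]. Bobkov, Chistyakov and Götze [BCG] bound Fisher information for a *location* parameter by total variation norms. Theorem 1(b) is a counterpart for the time parameter.

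## 3. Proof of Theorem 1

### Part (a)

Let $\psi(y)=\int(1-e^{iy\cdot x})\,\nu(dx)$ and $\rho=\operatorname{Re}\psi$. The function $\rho$ is continuous and vanishes at $0$. Its average over $[-R,R]^d$ tends to $1$. Hence it takes every value in $(0,1)$.

Differentiate $Ee^{iy\cdot X_t}=e^{-t\psi(y)}$ in $t$ and apply Cauchy–Schwarz:
$$\rho^2e^{-2t\rho}\le\mathcal I(t)(1-e^{-2t\rho}).$$
Therefore $J(t)\ge u^2/(e^{2u}-1)\ge u/7$ for all $0<u<\min(t,1)$.

As $t\to0$, the probability $P(X_t\ne0)$ is $t+O(t^2)$ and its derivative is $1+O(t)$. Cauchy–Schwarz gives $\mathcal I(t)\ge(1+O(t))/t$. Together with $J(t)\le t$, this proves (a).

### Part (b)

Since $\|\dot P_s\|\le\sqrt{J(s)}/s$, we have $\|P_{kt}-P_{(k+1)t}\|\le\sqrt{\sup J}/k$. So boundedness of $J$ implies (A).

Conversely, assume (A). Work in the convolution algebra of complex measures, where $P_t=e^{tA}$ with $A=\nu-\delta_0$. Both $P_{kt}$ and $P_{(k+1)t}$ give mass at least $e^{-(k+1)t}$ to $0$. With (A), this gives $c>0$ such that
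$$\|P_{kt}-P_{(k+1)t}\|\le2-c\qquad\text{for all }t>0.$$

Factor $2(-1)^k-z^k(1-z)=(1+z)q(z)$, with $q$ a polynomial. At $z=P_t$, the left side is invertible by a Neumann series, with inverse of norm at most $1/c$. Hence $\|(\delta_0+P_t)^{-1}\|\le C$ for all $t$.

For real $\omega\ne0$ and $t=\pi/|\omega|$,
$$(i\omega-A)*\int_0^te^{-i\omega s}P_s\,ds=\delta_0+P_t .$$
Thus $\|(i\omega-A)^{-1}\|\le C/|\omega|$. For $r>0$ we also have $\|(r+i\omega-A)^{-1}\|\le1/r$. The resolvent identity then gives
$$\|(r+i\omega-A)^{-1}\|\le2C/|\omega| .$$

A bounded strongly continuous semigroup with this resolvent bound satisfies $\sup_t\|tAe^{tA}\|<\infty$ [EN, Theorem II.4.6]. Since $\partial_t^jP_t=(A*P_{t/j})^{*j}$, we obtain
$$\|\partial_t^jP_t\|\le Ct^{-j},\qquad j=1,2,3.\tag{4}$$

Fix $t$ and $x$. Put $f(u)=p_{ut}(x)$ and
$$G(x)=8f(1)+\int_{1/2}^{3/2}(|f''|+|f'''|)\,du .$$
Then $|f''|\le G$ on $[1/2,3/2]$. For $0<h\le1/2$, Taylor's formula and $f(1\pm h)\ge0$ give
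$$|f'(1)|\le f(1)/h+hG/2.$$
Take $h=\sqrt{2f(1)/G}\le1/2$ to get $f'(1)^2/f(1)\le2G$. Integrating in $x$ and using (4) gives $J(t)\le2\int G\,d\mu\le C$.

### Higher regularity is automatic

**Lemma 6.** For every $\nu$, the function $\mathcal I$ is nonincreasing, and
$$\int\frac{\ddot p_t^2}{p_t}\,d\mu\le\mathcal I(t/2)^2,\qquad \Big(\int\ell_t^4\,dP_t\Big)^{1/2}\le\frac32\mathcal I(t/4)+\frac{2\pi}t\mathcal I(t/2)^{1/2}.$$

*Proof.* For $s<t$, the identity $\dot P_t=\dot P_s*P_{t-s}$ says that $\ell_t(X_t)=E[\ell_s(X_s)\mid X_t]$. So the second and fourth moments of the score are nonincreasing.

Similarly, $\ddot P_t=\dot P_{t/2}*\dot P_{t/2}$ says that
$$(\ddot p_t/p_t)(X_t)=E[\ell_{t/2}(X_{t/2})\,\ell_{t/2}(X_t-X_{t/2})\mid X_t].$$
Jensen's inequality and independence give the first bound.

For the second, let $\chi(s)=\sin(2\pi s/t)$ on $[t/2,t]$, and put $U=\iint\chi^2p_s\ell_s^4\,d\mu\,ds<\infty$. We have $\partial_s(p\ell^3)=3\ddot p\ell^2-2p\ell^4$. Integration by parts in $s$ and Cauchy–Schwarz give
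$$2U=3\iint\chi^2\ddot p\,\ell^2+2\iint\chi\chi'p\,\ell^3\le\sqrt{Ut/4}\,\Big(3\mathcal I(t/4)+\frac{4\pi}t\mathcal I(t/2)^{1/2}\Big).$$
By monotonicity, $U\ge(t/4)\int\ell_t^4\,dP_t$. The bound follows. ∎

For a smooth family of densities $f_\theta$, put
$$\Lambda(\theta)=\int\dot f_\theta^4/f_\theta^3+\int\ddot f_\theta^2/f_\theta,$$
with $0/0=0$. We have $\partial^2\sqrt f=\ddot f/(2\sqrt f)-\dot f^2/(4f^{3/2})$. Taylor's formula and Minkowski's inequality therefore give
$$\big\|\sqrt{f_\theta}-\sqrt{f_\eta}-(\theta-\eta)\,\partial\sqrt{f_\eta}\big\|_2\le(\theta-\eta)^2\sup\Lambda^{1/2}.\tag{5}$$

For any Markov kernel $K$, the law $KP_t=e^{-t}\sum_k t^kK\nu^{*k}/k!$ again has a positive smooth density, with respect to $K\mu$. Its ratios $\dot f/f$ and $\ddot f/f$ are conditional expectations of the original ratios. Hence $K$ cannot increase $\Lambda$, and Lemma 6 yields:

**(R)** If $J$ is bounded, every family $(KP_{\theta\Delta})_{\theta\in\Theta}$ satisfies $\sup\Lambda\le C$, uniformly in $K$ and $\Delta$.

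### Part (c)

Put $t=\theta\Delta$, $J=J(t)$, $s=t\ell_t$ and $h=v/\sqrt{nJ}$. By (a), $h\to0$. Lemma 6 and the doubling hypothesis give $\Lambda\le C(J^2+J)$ for the family $(p_{ut})_{1/2\le u\le2}$.

Write
$$W=\sqrt{p_{(1+h)t}/p_t}-1=hs/2+R.$$
By (5) and (a), with $C$ also depending on the bound on $v$,
$$nE(hs)^2=v^2,\qquad nE(hs)^4+nER^2\le Cnh^4(J^2+J)\le C/n_* .$$
Since $E(1+W)^2=1$ and $Es=0$,
$$2nER=-nEW^2=-v^2/4+O(n_*^{-1/2}).$$

Let the index $j$ run over the observations, and put $\xi=(nJ)^{-1/2}\sum s_j$. The Chebyshev, Markov and Cauchy–Schwarz inequalities give
$$2\sum W_j=v\xi-\frac{v^2}4+O_P(n_*^{-1/2}),\qquad\sum W_j^2=\frac{v^2}4+O_P(n_*^{-1/2}),$$
and $\sum|W_j|^3=O_P(n_*^{-1/2})$. Expanding $2\sum\log(1+W_j)$ gives the stated formula. Finally, $Es^4/(nJ^2)\le C/n_*$, so $\xi\Rightarrow N(0,1)$ by Lyapunov's theorem. ∎

## 4. From one observation to arbitrarily many

**Lemma 7 (sample splitting).** Let each of $\mathcal S=(S_\theta)$ and $\mathcal Q=(Q_\theta)$ be either $\mathcal G$ or some $\mathcal E_\Delta$ with $\Delta\ge1$. Let $n\ge2$. Suppose that kernels $K_\eta$ satisfy
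$$\|(K_\eta S_\theta)^{\otimes m}-Q_\theta^{\otimes m}\|\le\tau\big(1+n(\theta-\eta)^2\big)\tag{6}$$
for all $m\le n$ and $\theta,\eta\in\Theta$. Then $\delta(\mathcal S^n,\mathcal Q^n)\le C\tau$.

*Proof.* We first construct estimators. For $\mathcal E_\Delta$ choose $y$ with $\rho(y)=1/(2\Delta)$, and for $\mathcal G$ take $y=1$. In both cases the characteristic function at $y$ has modulus $e^{-\theta/2}$.

From $m$ observations, the modulus of the empirical characteristic function estimates $e^{-\theta/2}$ with mean squared error at most $1/m$. Project it onto $[e^{-b/2},e^{-a/2}]$, apply $-2\log$, and round to a finite grid in $\Theta$ of mesh at most $m^{-1/2}$. The result satisfies $E(\hat\theta-\theta)^2\le C/m$. Because the grid is finite, no measurability of $K_\eta$ in $\eta$ is needed.

Split the sample into blocks $U,V$ of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Apply $K_{\hat\theta(U)}$ to each coordinate of $V$, obtaining $V'$. Conditioning on $U$ and using (6), the law of $(U,V')$ is within $C\tau$ of $S_\theta^{\otimes n_1}\otimes Q_\theta^{\otimes n_2}$.

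Next compute the estimator for $\mathcal Q$ from $V'$, and apply the corresponding kernel to each coordinate of $U$. By the same argument, this step maps $S_\theta^{\otimes n_1}\otimes Q_\theta^{\otimes n_2}$ to within $C\tau$ of $Q_\theta^{\otimes n}$. Kernels contract total variation, so the two errors add. ∎

**A replacement kernel.** Let $R_\theta,Q_\theta$ have densities $r_\theta,q_\theta$ on a common space. Fix $\eta$ and a function $0\le\kappa\le1$ such that
$$w:=q_\eta-(1-\kappa)r_\eta\ge0 .$$
Put $M(\theta)=\int\kappa r_\theta$, so that $\int w=M(\eta)$, and suppose $M(\eta)>0$.

Let $L_\eta$ keep its input $z$ with probability $1-\kappa(z)$, and otherwise draw a new point from $w/M(\eta)$. The law $\tilde R_\theta=L_\eta R_\theta$ has density
$$\tilde r_\theta=(1-\kappa)r_\theta+\frac{M(\theta)}{M(\eta)}\,w .\tag{7}$$
Consequently,
$$\tilde R_\eta=Q_\eta,\qquad\|\tilde R_\theta-Q_\theta\|\le2M(\theta)+\|R_\theta-Q_\theta\|.\tag{8}$$
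The exact equality at $\theta=\eta$ is what prevents errors from accumulating with $n$.

**Proposition 8.** If $J$ is bounded, then for all $\Delta,\Delta'\ge1$,
$$\sup_n\delta(\mathcal E^n_\Delta,\mathcal E^n_{\Delta'})\le C\,\delta(\mathcal E_\Delta,\mathcal E_{\Delta'})^{1/4}.$$

*Proof.* Let $Q_\theta=P_{\theta\Delta'}$ and $R_\theta=KP_{\theta\Delta}$, where $\sup_\theta\|R_\theta-Q_\theta\|\le\varepsilon$ and $0<\varepsilon\le2$. It suffices to bound the left side by $C\varepsilon^{1/4}$.

Fix $\eta$ and take $\kappa=(1-q_\eta/r_\eta)_+$, with $\kappa=0$ where $r_\eta=0$. Then $w=(q_\eta-r_\eta)_+$ and $M(\eta)\le\varepsilon$. If $M(\eta)=0$, then $R_\eta=Q_\eta$; in that case let $L_\eta$ be the identity, so that (8) still holds.

By Hölder's inequality and (R),
$$|M'(\theta)|\le\Big(\int\dot r_\theta^4/r_\theta^3\Big)^{1/4}\Big(\int\kappa^{4/3}r_\theta\Big)^{3/4}\le CM(\theta)^{3/4}.$$
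Hence $M(\theta)^{1/4}\le\varepsilon^{1/4}+C|\theta-\eta|$.

Put $F(\theta)=\sqrt{\tilde r_\theta}-\sqrt{q_\theta}$. By (1) and (8),
$$F(\eta)=0,\qquad\|F(\theta)\|_2\le C\big(\varepsilon^{1/2}+(\theta-\eta)^2\big).$$
By (R) and (5), applied to both families,
$$\|F(\theta)-(\theta-\eta)F'(\eta)\|_2\le C(\theta-\eta)^2 .$$
Choose $\theta\in\Theta$ with $|\theta-\eta|=(b-a)\varepsilon^{1/4}/4$. The last two displays give $\|F'(\eta)\|_2\le C\varepsilon^{1/4}$. Therefore, for every $\theta\in\Theta$,
$$H(L_\eta KP_{\theta\Delta},Q_\theta)\le C\big(\varepsilon^{1/4}|\theta-\eta|+(\theta-\eta)^2\big).$$

By (1), condition (6) holds with $\tau=C(\varepsilon^{1/4}+n^{-1/2})$. Lemma 7 settles the case $n\ge\max(2,\varepsilon^{-1/2})$. For smaller $n$, the kernel $K^{\otimes n}$ has error at most $n\varepsilon\le C\varepsilon^{1/4}$. ∎

### Proof of Theorem 2

Choose $k$ with $a'=a(k+1)/k\le b$. Then
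$$\|P_{a\Delta}-P_{a'\Delta}\|\le\|Q_a-Q_{a'}\|+2D(\mathcal E_\Delta,\mathcal F).$$
The first term on the right is less than $2$, so (A) holds and $J$ is bounded. Proposition 8 and (1) give
$$D(\mathcal E_\Delta^n,\mathcal F^n)\le C\,D(\mathcal E_\Delta,\mathcal E_{\Delta'})^{1/4}+nD(\mathcal E_{\Delta'},\mathcal F).$$
Let $\Delta'\to\infty$ with $n$ and $\Delta$ fixed. This proves the uniform bound.

Kernels contract $H$, so (1) gives $H(P_{\theta\Delta},P_{\eta\Delta})\to H(Q_\theta,Q_\eta)$. By (5) and (R),
$$\left|\frac{H(P_{\theta\Delta},P_{\eta\Delta})}{|\theta-\eta|}-\frac{\sqrt{J(\theta\Delta)}}{2\theta}\right|\le C|\theta-\eta| .$$
Let $\Delta\to\infty$ and then $\eta\to\theta$. Both limits in (2) exist, and (2) holds. ∎

### Proof of Corollary 3

By convergence of types, $\sigma_{\theta t}/\sigma_t\to\theta^{1/\alpha}$ locally uniformly in $\theta$. Also $\sigma_t\to\infty$.

In the lattice case, let $\gamma\mathbb Z$ be the group generated by the support of $\nu$. Put $Y_t=X_t+\gamma U$, with $U$ independent and uniform on $(-\frac12,\frac12)$. In the spread-out case put $Y_t=X_t$. Observing $Y_t$ is equivalent to observing $X_t$.

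We use the classical local limit theorems [IL, §§4.2 and 4.4]. They say that if normalised i.i.d. sums converge in law to a stable variable, then the convergence holds in total variation in each of two cases:

- the summands have a lattice law, and the sum is jittered uniformly over its maximal span;
- some convolution power has a nonzero absolutely continuous part.

Apply this to the unit-time increments of $X$. In the lattice case their maximal span is $\gamma$, because they have an atom at $0$. Thus $Y_t/\sigma_t\to S$ in total variation along the integers.

The remainder $X_t-X_{\lfloor t\rfloor}$ is tight and independent of $Y_{\lfloor t\rfloor}$. Translations and dilations act continuously on $L^1$. It follows that $Y_{\theta\Delta}/\sigma_\Delta\to\theta^{1/\alpha}S$ in total variation, uniformly on $\Theta$. Hence $D(\mathcal E_\Delta,\mathcal F)\to0$.

A strictly stable density is positive on $(0,\infty)$ or on $(-\infty,0)$, so no two $Q_\theta$ are mutually singular. Theorem 2 therefore applies. For $\mathcal G$, the right side of (2) equals $1/2$. ∎

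## 5. Proof of Theorem 4

Write $\varepsilon=\varepsilon_\Delta$ and take $\Delta$ large. By Corollary 3, $J$ is bounded, so (R) applies. Let $\phi_\theta$ be the $N(0,\theta)$ density, let $f_\theta$ be the density of $Z=X_{\theta\Delta}/\sqrt\Delta$, and put $B=\{|z|\le\Delta^{1/16}\}$.

- In the lattice case, put $h=\gamma/\sqrt\Delta$ with $\gamma$ as above. Densities on $h\mathbb Z$ are taken with respect to $h$ times counting measure.
- In the density case, use Lebesgue measure plus $\delta_0$. Remove the point $0$ from $B$, and give Gaussian densities the value $0$ there.

### Step 1: a local expansion

Let $|z|\le2\Delta^{1/16}$, with $z\in h\mathbb Z$ in the lattice case and $z\ne0$ in the density case. We claim that
$$|\partial_\theta^j(f_\theta-\phi_\theta)(z)|\le C\varepsilon(1+z^6)\phi_\theta(z),\qquad j=0,1.\tag{9}$$

Put $x=z/\theta$ and $\zeta=x+iy$. The exponential moment gives
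$$\Psi(\zeta):=\Delta\int(e^{\zeta u/\sqrt\Delta}-1)\,\nu(du)=\frac{\zeta^2}2+\frac{m_3\zeta^3}{6\sqrt\Delta}+O(|\zeta|^4/\Delta).$$
Fourier inversion of the exponentially tilted law gives
$$\partial^j_\theta f_\theta(z)=\frac1{2\pi}\int_{|y|\le y_0\sqrt\Delta}\Psi(\zeta)^je^{\theta\Psi(\zeta)-\zeta z}\,dy+O(e^{-c\Delta}).\tag{10}$$
In the lattice case $y_0=\pi/\gamma$, and there is no error term.

In the density case take $y_0=1$, and justify (10) as follows. Put $t=\theta\Delta$ and $L=1+\Psi/\Delta$. The part of the law with at least two jumps has transform $e^{-t}(e^{tL}-1-tL)$. For $|y|\ge\sqrt\Delta$ we have $|L|\le1-c$, since $\nu$ has a density and $x/\sqrt\Delta\to0$. On that range, the transform and its $\theta$-derivative are at most $C\Delta^3|L|^2e^{-c\Delta}$. By Plancherel's theorem, $\int|L|^2dy\le C\sqrt\Delta$. The one-jump density, and the term $e^{-t}(1+tL)$ on $|y|\le\sqrt\Delta$, also contribute $O(e^{-c\Delta})$.

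The error in (10) is negligible, because $\phi_\theta(z)\ge ce^{-C\Delta^{1/8}}$. The Gaussian density satisfies (10) exactly, with $\Psi$ replaced by $\zeta^2/2$ and integration over $\mathbb R$.

For $|y|\le y_0\sqrt\Delta$,
$$\operatorname{Re}\Psi(\zeta)=\Psi(x)-\Delta\int e^{xu/\sqrt\Delta}\big(1-\cos(yu/\sqrt\Delta)\big)\nu(du)\le\frac{x^2}2+C-cy^2 .$$
To see the inequality, restrict the integral to a fixed large bounded set of jumps. In the lattice case choose this set to generate $\gamma\mathbb Z$.

Hence both $\theta\Psi(\zeta)-\zeta z$ and $\theta\zeta^2/2-\zeta z$ have real part at most $-z^2/(2\theta)-cy^2+C$. They differ by at most $C\varepsilon(1+|\zeta|^4)$. Using $|e^u-e^v|\le|u-v|e^{\max(\operatorname{Re}u,\operatorname{Re}v)}$, the two integrands differ by at most
$$C\varepsilon(1+|\zeta|^6)\,e^{-z^2/(2\theta)-cy^2}.$$
The remaining Gaussian integral, over $|y|>y_0\sqrt\Delta$, is $O(e^{-c\Delta})$. This proves (9).

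Expanding the exponential one order further gives, for $1\le|z|\le2$,
$$f_\theta(z)=\phi_\theta(z)\Big[1+\frac{m_3}{6\sqrt\Delta}\Big(\frac{z^3}{\theta^2}-\frac{3z}\theta\Big)+O(\Delta^{-1})\Big].\tag{11}$$

### Step 2: a common sample space

Call a family of densities *nearly Gaussian* if it satisfies (9) on $B$ and
$$\int_{B^c}f_\theta\le C\varepsilon^4,\qquad\int\dot f_\theta^4/f_\theta^3\le C.$$
Hölder's inequality then gives
$$\int_{B^c}\dot f_\theta^2/f_\theta\le C\varepsilon^2,\qquad\int_{B^c}|\dot f_\theta|\le C\varepsilon^3.\tag{12}$$

The Gaussian family is nearly Gaussian. So is the family of $Z$, by Step 1, (R), and the bound $Ee^{\pm Z}\le C$.

In the lattice case we need two more families:

- the Gaussian variable rounded to $h\mathbb Z$, whose density is the average of $\phi_\theta$ over a cell;
- $Z$ plus independent triangular noise on $[-h,h]$, whose density is the linear interpolant of $f_\theta$.

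On $B$, cell averaging and linear interpolation change $\partial_\theta^j\phi_\theta$ by at most $Ch^2(1+z^4)\phi_\theta$, by Taylor's formula. Also $h^2\le C\varepsilon$. Both operations move points by at most $h$, and by Jensen's inequality they cannot increase the fourth moment of the score. So these families are nearly Gaussian too.

Thus, in either direction of comparison, a fixed kernel $K$ maps the source experiment to a nearly Gaussian family $r_\theta$ on the space of the target family $q_\theta$. In particular $\|R_\theta-Q_\theta\|\le C\varepsilon$, which settles the upper bound for $n=1$.

### Step 3: the upper bound for all $n$

Use the replacement kernel with
$$\kappa(z)=C_0\varepsilon(1+z^6)\ \text{ on }B,\qquad\kappa=1\ \text{ on }B^c .$$
Note that $\sup_B\varepsilon(1+z^6)\to0$. By (9), a sufficiently large fixed $C_0$ ensures
$$0\le w\le C\varepsilon(1+z^6)\phi_\eta\quad\text{on }B.$$
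On $B^c$ we have $w=q_\eta$. By (9) and (12),
$$c\varepsilon\le M(\theta)\le C\varepsilon,\qquad|M'(\theta)|\le C\varepsilon .$$
So (8) gives
$$\|\tilde R_\theta-Q_\theta\|\le C\varepsilon\qquad\text{for all }\theta,\eta\in\Theta.\tag{13}$$

On $B$, formulas (7) and (9) give $\tilde r_\theta\ge\phi_\theta/2$, $q_\theta\ge\phi_\theta/2$, $|\dot q_\theta|\le C(1+z^2)\phi_\theta$, and
$$|\partial_\theta^j(\tilde r_\theta-q_\theta)|\le C\varepsilon(1+z^8)(\phi_\theta+\phi_\eta),\qquad j=0,1.$$
Consequently, on $B$,
$$\big|\partial_\theta(\sqrt{\tilde r_\theta}-\sqrt{q_\theta})\big|\le C\varepsilon(1+z^{10})\frac{\phi_\theta+\phi_\eta}{\sqrt{\phi_\theta}} .$$
If $|\theta-\eta|\le a/2$, then $\eta\le3\theta/2$, so the right side has $L^2$ norm at most $C\varepsilon$.

On $B^c$ the same $L^2$ bound follows from (12) and $\tilde r_\theta=M(\theta)q_\eta/M(\eta)$. Integrating from $\eta$, where the two densities agree, gives
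$$H(\tilde R_\theta,Q_\theta)\le C\varepsilon|\theta-\eta|\qquad(|\theta-\eta|\le a/2).\tag{14}$$

Apply (1), using (14) when $|\theta-\eta|\le a/2$ and (13) otherwise. This proves (6) for $K_\eta=L_\eta K$, with $\tau=C\varepsilon$. Lemma 7 gives the upper bound in both directions.

### Step 4: the lower bound when $m_3=0$

Let $s=t\ell_t(X_t)$ and $V=X_t^2-t$. Then $EsV=t$ and $EV^2=2t^2+m_4t$. Orthogonal projection gives
$$J(t)=\frac t{2t+m_4}+\min_{\beta\in\mathbb R}E(s-\beta V)^2.\tag{15}$$
This identity uses only $m_1=0$, $m_2=1$ and $m_4<\infty$.

At $t=\theta\Delta$ we have $s=\theta\dot f_\theta(Z)/f_\theta(Z)$ and $V/(2t)=(Z^2/\theta-1)/2$. By (9), these differ by at most $C\varepsilon(1+Z^8)$ on $\{Z\in B\}$. Both have bounded fourth moments, and $P(Z\notin B)\le C\varepsilon^4$. Hence $E(s-V/(2t))^2\le C\varepsilon^2$. This proves (3), and in particular
$$1/2-J(a\Delta)\ge c/\Delta .$$

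Fix $\Delta$ and consider the parameters $a$ and $a(1+n^{-1/2})$. By LAN, the total variation distance between the two sample laws tends to $4\Phi(v/2)-2$ as $n\to\infty$, where $\Phi$ is the standard normal distribution function. Here $v^2=J(a\Delta)$ for $\mathcal E_\Delta^n$, and $v^2=1/2$ for $\mathcal G^n$.

The distances in the two experiments differ by at most $2D(\mathcal E_\Delta^n,\mathcal G^n)$. Therefore
$$\liminf_{n\to\infty}D(\mathcal E_\Delta^n,\mathcal G^n)\ge c/\Delta .$$

### Step 5: the lower bound when $m_3\ne0$

One observation suffices. Choose $\theta_1,\theta_2,\theta_3\in\Theta$ whose reciprocals form an arithmetic progression with step $u>0$. Then $\phi_{\theta_2}=\beta\sqrt{\phi_{\theta_1}\phi_{\theta_3}}$ for a constant $\beta$. Write $f_j=f_{\theta_j}$. By (11), on the set $B_0=\{1\le|z|\le2,\ m_3z<0\}$,
$$f_2-\beta\sqrt{f_1f_3}=\phi_{\theta_2}\Big[-\frac{m_3u^2z^3}{6\sqrt\Delta}+O(\Delta^{-1})\Big]\ge\frac c{\sqrt\Delta}.$$

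For every constant $\lambda>0$ we have $\phi_{\theta_2}\le\frac\beta2(\lambda\phi_{\theta_1}+\lambda^{-1}\phi_{\theta_3})$. Any kernel $K$ preserves this inequality. So the densities $k_j$ of the absolutely continuous parts of $KN(0,\theta_j)$ satisfy it almost everywhere, simultaneously for all $\lambda$.

Take $\lambda=\sqrt{f_3/f_1}$, which is bounded above and below on $B_0$. Subtracting gives
$$c\Delta^{-1/2}\le C\sum_{j=1}^3|f_j-k_j|\quad\text{on }B_0.$$
Integrating over $B_0$ yields $\delta(\mathcal G,\mathcal E_\Delta)\ge c\Delta^{-1/2}$. ∎

## 6. Proof of Theorem 5

The estimator has variance $\theta^2(2t+m_4)/(nt)$, so $\mathcal M(t)=J(t)(2t+m_4)/t$. By (15), $\mathcal M(t)\ge1$. Equality would force
$$\ell_t(x)=\frac{x^2-t}{t(2t+m_4)}\qquad P_t\text{-almost surely}.$$

As identities between signed measures,
$$\ell_tP_t=(\nu-\delta_0)*P_t,\qquad x^2P_t=\big(t\,x^2\nu+t^2(x\nu)*(x\nu)\big)*P_t .$$
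The measure $P_t=e^{tA}$ is invertible under convolution. So equality would give
$$(2t+m_4)(\nu-\delta_0)=x^2\nu+t\,(x\nu)*(x\nu)-\delta_0 .$$
Comparing the masses at $0$,
$$2t+m_4=1+t\sum_xx^2\nu\{x\}\nu\{-x\}\le1+t .$$
This contradicts $m_4\ge m_2^2=1$.

For jumps $\pm1$, every even cumulant of $X_t$ equals $t$. Hence
$$EX_t^4=t+3t^2,\quad EX_t^6=t+15t^2+15t^3,\quad EX_t^8=t+63t^2+210t^3+105t^4 .$$
With $V=X_t^2-t$, put
$$W=X_t^4-X_t^2-3t^2-\frac{12t(1+t)}{1+2t}\,V .$$
These moments, together with $E[\ell_t(X_t)X_t^k]=\partial_tEX_t^k$, give $EW=EVW=0$ and
$$E\ell_tW=-\frac{6t}{1+2t},\qquad EW^2=\frac{12t^2(3+9t+14t^2+4t^3)}{1+2t}.$$
Bessel's inequality for the orthogonal pair $V,W$ yields
$$\mathcal I(t)\ge\frac1{t(1+2t)}+\frac3{(1+2t)(3+9t+14t^2+4t^3)} .$$
Multiplying by $t(1+2t)$ gives the stated bound. The matching upper bound $\mathcal M(t)-1=O(t^{-2})$ follows from (3). ∎
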